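\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,url}

\newcommand{\mac}{\operatorname{mac}}
\newcommand{\cir}{\operatorname{circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smallQED}{\hfill{\tiny($\Box$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openProblem}[theorem]{Open Problem}

\begin{document}

\title{Sharp Bounds on Directed Cuts in Digraphs without Long Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ai, Gerke, Gutin, Yeo and Zhou proved that a digraph of total weight $w$, with all arc weights at least one and no cycle longer than $l$, has a directed cut of weight at least $w/4+k(l)w^{3/5}$. We show that the best possible second term is $\Theta(\max\{w^{1/2},\min\{w^{3/5},w/l\}\})$, uniformly in $w$ and $l$. In particular, $3/5$ is the optimal exponent for weighted acyclic digraphs. It is also optimal for acyclic directed multigraphs, but not for simple digraphs: with $m$ arcs and no cycle longer than $l$, these have a directed cut of size $m/4+\Omega(m^{0.672}/l)$. We also construct simple acyclic digraphs in which every directed cut has size at most $m/4+O(m^{5/7})$. The last two results improve the exponents $3/5$ and $4/5$ of Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott.
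\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a loopless digraph $D$ whose arcs have non-negative weights with sum $w(D)$. A partition $(X,Y)$ of $V(D)$ determines a \emph{dicut}, namely the set of arcs from $X$ to $Y$. We write $w(X,Y)$ for its weight and $\mac(D)$ for the largest weight of a dicut. For a weighted undirected graph $G$, the largest weight of a cut is written $\mac(G)$. A random partition gives $\mac(D)\ge w(D)/4$ and $\mac(G)\ge w(G)/2$, and we measure the gain over these bounds by the \emph{surpluses}
\[
s(D)=4\mac(D)-w(D),\qquad \sigma(G)=2\mac(G)-w(G).
\]

Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott \cite{ABGLS} showed that the least surplus of a simple acyclic digraph with $m$ arcs is $\Omega(m^{3/5})$ and $O(m^{4/5})$.\footnote{The lower exponent is misprinted in the journal version, as explained in \cite{AGGYZ}.} Ai, Gerke, Gutin, Yeo and Zhou \cite{AGGYZ} studied the class $\mathcal D_\omega(w)$ of digraphs of total weight $w$ in which no arc weighs less than one. Their main theorem gives $\mac(D)\ge w/4+k(l)w^{3/5}$ when $D\in\mathcal D_\omega(w)$ has no cycle longer than $l$, and their proof yields $k(l)=1/(28l+24)$. In the other direction, they found acyclic directed multigraphs with $m$ arcs and surplus $O(m^{3/4})$.

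For a class of digraphs, let $\alpha_0$ be the supremum of those $\alpha$ for which $s(D)=\Omega(w(D)^\alpha)$ throughout the class. Open Problem 3.4 of \cite{AGGYZ} asks for $\alpha_0$ in three classes of acyclic digraphs, and we know of no later progress on it. We settle two of the cases and improve both ends of the interval in the third.

\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
\multicolumn{4}{|c|}{The exponent $\alpha_0$ for acyclic digraphs}\\ \hline\hline
 & Weights at least one & Multigraphs & Simple digraphs\\ \hline
Known from \cite{AGGYZ,ABGLS} & $[3/5,\,3/4]$ & $[3/5,\,3/4]$ & $[3/5,\,4/5]$\\ \hline
This paper & $3/5$ & $3/5$ & $[0.672,\,5/7]$\\ \hline
\end{tabular}
\end{center}

\paragraph{Paper overview}
Section \ref{sec:basic} collects elementary bounds. It also shows that a digraph with small surplus and little weight inside its strong components contains many disjoint heavy pieces.

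Section \ref{sec:upper} contains the constructions. The weighted one takes as vertices the steps of a monotone path on a sphere, and has surplus $O(w^{3/5})$. Rounding the path to lattice points gives multigraphs with surplus $O(m^{3/5}(\log m)^{2/5})$. An oriented line graph gives simple digraphs with surplus $O(m^{5/7})$. Let $c_\nu$ be the infimum of $\mac(D)/w(D)$ over weighted acyclic digraphs whose longest path has $\nu$ vertices. In \cite{AGGYZ}, $c_\nu-1/4$ is placed between $\Omega(\nu^{-2/3})$ and $O(\nu^{-1/2})$. We show that it is $\Theta(\nu^{-2/3})$, which answers Open Problem 4.5 there.

In Section \ref{sec:weighted} we prove our first main result, Theorem \ref{thm:weighted}. For all $w$ and $l$, the least surplus of a digraph in $\mathcal D_\omega(w)$ with no cycle longer than $l$ is
\[
\Theta\big(\max\{w^{1/2},\min\{w^{3/5},w/l\}\}\big).
\]
Thus the main theorem of \cite{AGGYZ} holds with an absolute constant in place of $k(l)$ for all $l\le w^{2/5}$, and the order of this range is best possible.

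In Section \ref{sec:simple} we prove our second main result, Theorem \ref{thm:simple}, which raises the exponent to $0.672$ for simple digraphs. The proof rests on a stability theorem: a graph with $m$ edges and surplus at most $m^{0.608}$ is within $o(m)$ edge changes of a disjoint union of cliques. The closest earlier results are those of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, Janzer, Tomon and Yip \cite{JTY}, and Yip \cite{Yip}. They measure closeness to a union of cliques relative to the square of the number of vertices, whereas we need it relative to the number of edges. We use two spectral theorems from \cite{JMTZ,Yip} as inputs. The exact value of $\alpha_0$ for simple digraphs is not determined here.

\paragraph{Additional Terminology and Notation}
Paths and cycles are directed, and $\cir(D)$ is the greatest length of a cycle in $D$ (zero if there is none). A digraph is \emph{simple} if all its arcs have weight one; cycles of length two are allowed. Directed multigraphs are identified with digraphs having integer weights. In the underlying graph $UG(D)$, the weight of a pair of vertices is the total weight of the arcs joining them. As in \cite{AGGYZ}, $r(v)$ is the weight leaving $v$ minus the weight entering $v$, and $r^+(D)=\frac12\sum_v|r(v)|$. We write $w_s(D)$ for the weight of the arcs inside strong components, and $w_a(D)=w(D)-w_s(D)$. In a graph, $e(X)$ is the number of edges inside a vertex set $X$. Eigenvalues of a graph are those of its adjacency matrix, and $\|\cdot\|$ is the Euclidean norm.

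\section{Basic Bounds and a Splitting Lemma}\label{sec:basic}

Encode a partition $(X,Y)$ by $x_v=1$ on $X$ and $x_v=-1$ on $Y$. Expanding $\sum_{uv}w(uv)(1+x_u)(1-x_v)$ gives
\begin{equation}\label{eq:form}
s(D)=\max_x\Big(\sum_v r(v)x_v-\sum_{uv\in A(D)}w(uv)x_ux_v\Big).
\end{equation}
The expression is affine in each variable, so the maximum may be taken over either $\{-1,1\}^{V(D)}$ or $[-1,1]^{V(D)}$. The facts in the next lemma are standard or appear in similar form in \cite{AGGYZ}.

\begin{lemma}\label{lem:basic}
Let $D$ be a weighted digraph with $w(D)>0$ and let $G=UG(D)$.
\begin{description}
\item[(a)] $r^+(D)^2\le w(D)s(D)$.
\item[(b)] $s(D)\ge\sum_i\sigma(G[B_i])$ for any disjoint vertex sets $B_1,B_2,\dots$.
\item[(c)] $\sigma(G)\ge w(G)/\chi(G)$. If all weights are at least one, then $\sigma(G)\ge\frac12\sqrt{w(G)}$.
\item[(d)] If $\cir(D)\le l$, then $w_s(D)\le l\,s(D)$.
\end{description}
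\end{lemma}

\begin{proof}
For (a), put $\theta=r^+(D)/w(D)\le1$ and $x_v=\theta\operatorname{sign}r(v)$ in \eqref{eq:form}. This gives $s(D)\ge2\theta r^+(D)-\theta^2w(D)=r^+(D)^2/w(D)$.

For (b), take a maximum cut of each $G[B_i]$ and decide by a fair coin which side goes to $X$. Place the other vertices independently at random. In the resulting cut of $G$ the expected weight is $\frac12(w(G)+\sum_i\sigma(G[B_i]))$. Now use $\mac(D)\ge\mac(G)/2$.

For (c), split the $\chi$ colour classes at random into two groups of sizes as equal as possible. Each edge is cut with probability at least $\frac12+\frac1{2\chi}$. If all weights are at least one, then $w(G)\ge\binom\chi2\ge\chi^2/4$.

For (d), we use Bondy's theorem \cite{Bondy} that a strong digraph $H$ with at least two vertices satisfies $\chi(UG(H))\le\cir(H)$. Apply (b) and (c) to the strong components.
\end{proof}

The idea of playing the arcs that are short in an acyclic ordering against the long ones goes back to \cite{ABGLS}. The following version measures intervals by weight and keeps strong components intact.

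\begin{lemma}\label{lem:split}
Let $K,\rho>0$ satisfy $r^+(D)\le\rho$ and $w_a(D)\ge K\rho$. Then there are at least $w_a(D)/((2K+2)\rho)$ disjoint vertex sets $B$ with $w(D[B])\ge K\rho$ and $r^+(D[B])\le2\rho$.
\end{lemma}

\begin{proof}
List the strong components so that all arcs between them go forward. If $X$ is the union of an initial segment of the list, then no arc enters $X$, so the weight leaving $X$ is $\sum_{v\in X}r(v)\le\rho$. Thus every gap in the list is crossed by weight at most $\rho$.

Go through the list, adding components to the current block $B$. As soon as $w_a(D[B])\ge K\rho$, close this block and start a new one. Adding a component increases $w_a(D[B])$ by at most $\rho$, so closed blocks have $w_a(D[B])\le(K+1)\rho$. Let $t\ge1$ be the number of closed blocks. The arcs between different blocks weigh at most $t\rho$ in total, and an unfinished last block contributes less than $K\rho$ to $w_a(D)$. Hence
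\[
w_a(D)\le t(K+2)\rho+K\rho\le t(2K+2)\rho .
\]
Finally, the arcs with exactly one end in a block $B$ weigh at most $2\rho$, so $2r^+(D[B])\le2r^+(D)+2\rho\le4\rho$.
\end{proof}

\section{Upper Bounds for Acyclic Digraphs}\label{sec:upper}

For vectors $u_1,\dots,u_n$ with non-negative coordinates, let $D(u_1,\dots,u_n)$ be the acyclic digraph on $\{1,\dots,n\}$ that has an arc $ij$ of weight $\ip{u_i}{u_j}$ whenever $i<j$ and $\ip{u_i}{u_j}>0$. Vectors with entries $0$ and $1$ give unions of transitive tournaments, which are the building blocks used in \cite{AGGYZ}.

\begin{lemma}\label{lem:gram}
Let $D=D(u_1,\dots,u_n)$. For every vector $h$,
\begin{equation}\label{eq:gram}
s(D)\le\frac12\|h\|^2+\frac12\sum_i\|u_i\|^2+\sum_i\big|r(i)-\ip h{u_i}\big|.
\end{equation}
If $u_i=p_i-p_{i-1}$ for all $i$ and $h=p_0+p_n$, then $r(i)-\ip h{u_i}=\|p_{i-1}\|^2-\|p_i\|^2$.
\end{lemma}

\begin{proof}
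Let $x\in\{-1,1\}^n$ and $z=\sum_ix_iu_i$. The expression in \eqref{eq:form} equals
\[
\ip hz-\frac12\|z\|^2+\frac12\sum_i\|u_i\|^2+\sum_i\big(r(i)-\ip h{u_i}\big)x_i,
\]
and $\ip hz-\frac12\|z\|^2\le\frac12\|h\|^2$. The second assertion follows from
$r(i)=\ip{p_i-p_{i-1}}{(p_n-p_i)-(p_{i-1}-p_0)}$.
\end{proof}

\subsection{Weighted Digraphs}

Lemma \ref{lem:gram} suggests walking on a sphere from a point to nearly its antipode. To keep all weights at least one, a step must increase each coordinate either by zero or by at least one. We move three coordinates at a time.

For $\alpha,\beta>0$, the points
\[
P=(4\alpha,\,-4\alpha,\,-7\alpha-9\beta),\qquad Q=(9\alpha+7\beta,\,4\beta,\,-4\beta)
\]
both have squared norm $81\alpha^2+126\alpha\beta+81\beta^2$. Let $\varphi$ be the angle between them. The great circle arc from $P$ to $Q$ is
\[
\Gamma(\alpha,\beta,\tau)=\frac{\sin((1-\tau)\varphi)\,P+\sin(\tau\varphi)\,Q}{\sin\varphi},\qquad 0\le\tau\le1 .
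\]

\begin{lemma}\label{lem:arc}
There is a constant $\delta\in(0,1)$ such that, on the cone $|\beta-\alpha|\le\delta\alpha$, all three coordinates of $\partial\Gamma/\partial\tau$ lie in $[2\alpha,27\alpha]$. On this cone $\Gamma$ is homogeneous of degree one and Lipschitz in $(\alpha,\beta)$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\partial\Gamma}{\partial\tau}=\frac{\varphi}{\sin\varphi}\big(\cos(\tau\varphi)\,Q-\cos((1-\tau)\varphi)\,P\big).
\]
For $\alpha=\beta=1$ we get $P=(4,-4,-16)$, $Q=(16,4,-4)$ and $\cos\varphi=7/18$. Both cosines in the display then lie in $[7/18,1]$. So the first and third coordinates are at least $16\cdot\frac7{18}-4=\frac{20}9$, and the second is at least $\frac{28}9$. The norm of the derivative is $\varphi\sqrt{288}<27$. Homogeneity is clear from the definition, and together with compactness of $[0,1]$ it gives $\delta$. The partial derivatives of $\Gamma$ in $\alpha$ and $\beta$ are continuous and homogeneous of degree zero, and hence are bounded on the cone.
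\end{proof}

Let $a=(a_0,\dots,a_N)$ be positive integers with $|a_{k+1}-a_k|\le\delta a_k$. We define a curve $\gamma_a:[0,N]\to\mathbb R^{N+2}$, with coordinates numbered $0,\dots,N+1$. At an integer time $k$, its coordinate $j$ is
\[
\begin{cases}
9a_j+7a_{j+1}&\text{if } j<k,\\
4a_k&\text{if } j=k,\\
-4a_k&\text{if } j=k+1,\\
-7a_{j-2}-9a_{j-1}&\text{if } j\ge k+2.
\end{cases}
\]
During \emph{phase $k$}, that is, for $k\le t\le k+1$, the coordinates $k,k+1,k+2$ follow $\Gamma(a_k,a_{k+1},t-k)$ and the others stay fixed. This agrees with the values at integer times, and $\|\gamma_a(t)\|$ is constant.

Fix an integer $C_0\ge3/\delta$. For an integer $L\ge2$, let
\begin{equation}\label{eq:tent}
N=2L,\qquad a_k=L\big(C_0+\min\{k,2L-k\}\big).
\end{equation}
The terms $a_0$ and $a_N$ and all differences $a_{k+1}-a_k$ are $O(L)$. For any sequence with these properties, each coordinate of $\gamma_a(0)+\gamma_a(N)$ is $O(L)$. Indeed, coordinate $j$ equals $9(a_j-a_{j-1})+7(a_{j+1}-a_{j-2})$ for $2\le j<N$, and the other four involve only the first or last three terms of $a$. Therefore
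\begin{equation}\label{eq:ends}
\|\gamma_a(0)+\gamma_a(N)\|^2=O(L^3).
\end{equation}
Divide each phase $k$ into $a_k$ equal parts, and let $0=t_0<t_1<\dots<t_n=N$ be all the division points. Then $n=\sum_{k<N}a_k=\Theta(L^3)$, and $\sum_{k<N}a_k^2=\Theta(L^5)$.

\begin{theorem}\label{thm:upperW}
For every real $w\ge1$ there is an acyclic $D\in\mathcal D_\omega(w)$ with $\mac(D)\le w/4+O(w^{3/5})$.
\end{theorem}

\begin{proof}
Put $p_i=\gamma_a(t_i)$, $u_i=p_i-p_{i-1}$ and $D_L=D(u_1,\dots,u_n)$. By Lemma \ref{lem:arc}, a step $u_i$ in phase $k$ has coordinates $k,k+1,k+2$ in $[2,27]$, and its other coordinates vanish. Two steps are therefore joined exactly when their phases differ by at most two, and all arc weights lie in $[4,3\cdot27^2]$. Hence $w(D_L)=\Theta(L^5)$. All $p_i$ have the same norm, so Lemma \ref{lem:gram} and \eqref{eq:ends} give $s(D_L)=O(L^3)$.

For large $w$, take the largest $L$ with $w(D_L)\le w$ and multiply all weights by $w/w(D_L)$, which is at least one and bounded. For bounded $w$, take a single arc.
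\end{proof}

\begin{corollary}\label{cor:path}
$c_\nu=1/4+\Theta(\nu^{-2/3})$.
\end{corollary}

\begin{proof}
It is shown in \cite[Section 4]{AGGYZ} that $c_\nu$ is non-increasing and that $c_\nu\ge1/4+\Omega(\nu^{-2/3})$. For large $\nu$, choose $L=\Theta(\nu^{1/3})$ so that $D_L$ has at most $\nu$ vertices. Then $c_\nu\le\mac(D_L)/w(D_L)=1/4+O(L^{-2})$.
\end{proof}

\subsection{Directed Multigraphs}

Integer weights are obtained by rounding the path. To control the effect of rounding on the norm, we run logarithmically many copies of the path at slightly different scales.

\begin{theorem}\label{thm:upperM}
For every integer $m\ge2$ there is an acyclic directed multigraph $D$ with $m$ arcs and $\mac(D)\le m/4+O(m^{3/5}(\log m)^{2/5})$.
\end{theorem}

\begin{proof}
Keep the sequence \eqref{eq:tent} and the times $t_i$. Let $J=\lceil\log_2\max_ka_k\rceil=\Theta(\log L)$. For $0\le j\le J$, define a sequence $a^j$ by $a^j_k=\lfloor(1+2^{-j})a_k\rfloor$. Its consecutive differences have absolute value at most $3L\le\delta a^j_k$, so $\gamma_{a^j}$ is defined and satisfies \eqref{eq:ends}. For a positive integer $B$ to be chosen, form the concatenation
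\[
\Pi(t)=B\big(\gamma_{a^0}(t),\gamma_a(t),\ \gamma_{a^1}(t),\gamma_a(t),\ \dots,\ \gamma_{a^J}(t),\gamma_a(t)\big).
\]
This curve has constant norm $R$ and is integral at integer times. Exactly $6(J+1)$ of its coordinates move in each phase.

\medskip\noindent{\bf Claim A:} For $k<t<k+1$ there is an integer point $p$ with $\|p\|^2=R^2+O(BJ)$ that differs from $\Pi(t)$ only in the coordinates moving in phase $k$, and by at most $K_0$ in each. Neither $K_0$ nor the implied constant depends on $B$, $L$ or $t$.

\medskip\noindent{\bf Proof of Claim A:} Round the moving coordinates to adjacent integers one at a time. Round towards zero if the current squared norm exceeds $R^2$, and away from zero otherwise. Each rounding changes the squared norm by $O(Ba_k)$, in the direction opposite to the current error. So we reach an integer point of squared norm $R^2+E$ with $E=O(Ba_k)$.

Let $\xi\in[4a_k,31a_k]$ be coordinate $k$ of $\gamma_a(t)$. By Lemma \ref{lem:arc}, coordinate $k$ of $\gamma_{a^j}(t)$ is $(1+2^{-j})\xi+O(1)$. Binary expansion gives an integer $z_0=O(1)$ and digits $z_1,\dots,z_J\in\{0,1\}$ with
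\[
-\frac{E}{2B\xi}=\sum_{j=0}^Jz_j2^{-j}+O(2^{-J}).
\]
For each $j$, add $z_j$ to coordinate $k$ of the block belonging to $\gamma_{a^j}$, and subtract $z_j$ from coordinate $k$ of the block after it. Before this operation the two coordinates differ by $2^{-j}B\xi+O(B)$. Hence the squared norm changes by $2^{1-j}z_jB\xi+O(B)$. As $2^{-J}\xi=O(1)$, the total change is $-E+O(BJ)$. \smallQED

\medskip
Fix $B\ge K_0+1$. Let $p_i=\Pi(t_i)$ if $t_i$ is an integer, and otherwise let $p_i$ be given by Claim A. A step $u_i=p_i-p_{i-1}$ has bounded positive integer entries in the coordinates moving in its phase, and zeros elsewhere. So $D(u_1,\dots,u_n)$ is a multigraph, and its positive multiplicities are $\Theta(J)$. It has $\Theta(JL^5)$ arcs. With $h=p_0+p_n$, each of the three terms in \eqref{eq:gram} is $O(JL^3)$. This is the required bound for these numbers of arcs.

For general $m$, let $L$ run downwards through the powers of two, each time taking as many disjoint copies as fit into the remaining number of arcs. Each $L$ is used $O(1)$ times, and $O(1)$ isolated arcs complete the digraph. Surplus is additive over disjoint unions, and the bounds sum geometrically.
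\end{proof}

\subsection{Simple Digraphs}

\begin{theorem}\label{thm:upperS}
For every integer $m\ge1$ there is a simple acyclic digraph $D$ with $m$ arcs and $\mac(D)\le m/4+O(m^{5/7})$.
\end{theorem}

\begin{proof}
For an integer $L\ge2$, take the vertex set
\[
V=\{(i,j)\in\mathbb Z^2:\ |i+j|+L|i-j|\le L^3\},
\]
ordered by $i+j$ with ties broken arbitrarily. Give $(i,j)$ the vector $e_i+f_j$, where the $e_i$ and $f_j$ are distinct standard basis vectors. The resulting digraph $D$ is simple, and two vertices are joined exactly when they share a row or a column.

Row $i$ consists of the points $(i,i+t)$ with $\psi(t)\le L^3$, where $\psi(t)=|2i+t|+L|t|$. The function $\psi$ grows by at least $L-1$ with each unit step away from $0$. So row $i$ is non-empty exactly when $|i|\le L^3/2$, and it then corresponds to an interval $-\alpha_i\le t\le\beta_i$ with integers $0\le\alpha_i,\beta_i\le L^2$. For $|i|\le L^3/4$ this interval has length $\Omega(L^2)$. By symmetry the same description holds for columns. Thus $D$ has $\Theta(L^5)$ vertices and $\Theta(L^7)$ arcs.

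Put $h_i=\beta_i-\alpha_i$. If $h_i>0$, then
\[
L^3+(h_i-1)(L-1)<\psi(-\beta_i)\le\psi(\beta_i)+2\beta_i\le L^3+2L^2 .
\]
The case $h_i<0$ is symmetric, so $|h_i|\le4L+1$. The row of $(i,j)$ contributes $h_i+2(i-j)$ to $r(i,j)$, and its column contributes $h_j+2(j-i)$. Hence $r(i,j)=\ip h{e_i+f_j}$ for $h=\sum_ih_i(e_i+f_i)$. Since $\|h\|^2=O(L^5)$, Lemma \ref{lem:gram} gives $s(D)=O(L^5)$. General $m$ is handled by disjoint unions, as in Theorem \ref{thm:upperM}.
\end{proof}

\section{Weighted Digraphs with Bounded Circumference}\label{sec:weighted}

\begin{theorem}\label{thm:weighted}
Let $w\ge1$ be real, let $l\ge1$ be an integer, and put
\[
F(w,l)=\max\Big\{\frac{w^{1/2}}8,\ \min\Big\{\frac{w^{3/5}}{40},\frac w{8l}\Big\}\Big\}.
\]
Every $D\in\mathcal D_\omega(w)$ with $\cir(D)\le l$ satisfies $\mac(D)\ge w/4+F(w,l)$. Some such $D$ satisfies $\mac(D)\le w/4+O(F(w,l))$, where the implied constant is absolute.
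\end{theorem}

\begin{proof}
Write $s=s(D)$. Parts (b) and (c) of Lemma \ref{lem:basic} give $s\ge\frac12\sqrt w$. For the lower bound it remains to show that $s<w/(2l)$ implies $s\ge w^{3/5}/10$. In this case $w_a(D)\ge w/2$ by Lemma \ref{lem:basic}(d). Put $\rho=\sqrt{ws}$, so that $r^+(D)\le\rho$ by Lemma \ref{lem:basic}(a). If $w_a(D)<\rho$, then $s>w/4$ and we are done. Otherwise Lemma \ref{lem:split} with $K=1$ gives at least $w/(8\rho)$ disjoint sets, each spanning weight at least $\rho$. Using parts (b) and (c) again,
\[
s\ge\frac w{8\rho}\cdot\frac{\sqrt\rho}2=\frac{w^{3/4}}{16\,s^{1/4}} .
\]
Hence $s\ge16^{-4/5}w^{3/5}\ge w^{3/5}/10$.

For the upper bound, note that $F(w,l)=\Theta(\min\{w^{3/5},\,w/l+w^{1/2}\})$. By Theorem \ref{thm:upperW}, it suffices to find a digraph with surplus $O(w/l+w^{1/2})$ when $l\ge2$ and $w\ge4$. Let $t=\min\{l,\lfloor\sqrt w\rfloor\}$. The complete digraph on $t$ vertices has $t(t-1)$ arcs and surplus at most $t$. Take $\lfloor w/(t(t-1))\rfloor$ disjoint copies and scale the weights up to total $w$. The result has circumference $t\le l$ and surplus at most $w/(t-1)$.
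\end{proof}

\section{Simple Digraphs with Bounded Circumference}\label{sec:simple}

The last proof used only that a piece of weight $\rho$ has surplus $\Omega(\sqrt\rho)$. A clique attains this order, but an acyclic orientation of a clique has large $r^+$, whereas the pieces in Lemma \ref{lem:split} have small $r^+$. We exploit this by showing that every graph with small surplus is close to a union of cliques. All undirected graphs in this section are simple.

\subsection{Almost Complete Sets}

For a graph and a real $T\ge0$, let $S_T$ be the sum of its eigenvalues that are at least $T$. We need two known results. The first extends an inequality of \cite{JMTZ}, which is the case $k=2$.

\begin{theorem}[{\cite[Proposition 1.11]{Yip}}]\label{thm:yip}
There is an absolute constant $C\ge1$ with the following property. Consider a graph with $n$ vertices and least eigenvalue $\lambda_n$, and an integer $k\ge1$. If $T,T'\ge0$ satisfy $T'/(Cn)=(T/(Cn))^k$ and $T'\ge\lambda_n^2$, then $S_{T'}/(Cn)\ge(S_T/(Cn))^k$.
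\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{JMTZ}}]\label{thm:jmtz}
Let $0<\gamma<1/4$ and $\eta>0$, and let $n$ be sufficiently large. A graph with $n$ vertices and least eigenvalue at least $-n^\gamma$ can be turned into a disjoint union of cliques by adding or deleting at most $\eta n^2$ edges.
\end{theorem}

Call a vertex set $U$ \emph{almost complete} if each of its vertices has at least $0.99|U|$ neighbours in $U$. For a graph $H$ with $n$ vertices and $e$ edges, let $p(H)=2e/n^2$ and $\Phi_b(H)=n\,p(H)^b$. The next proof uses the triangle-counting method of \cite{JMTZ,Yip}, with an extremal choice in place of their repeated passage to neighbourhoods.

\begin{lemma}\label{lem:dense}
Let $b>1$ and $a>4+1/(b-1)$. There are $c,n_0>0$ such that the following holds. If $\lambda\ge2$, the least eigenvalue of $H$ is at least $-\lambda$, and $\Phi_b(H)\ge\max\{\lambda^a,n_0\}$, then $H$ has an almost complete set of size at least $c\,\Phi_b(H)$.
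\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $a$ and $b$. By interlacing, we may replace $H$ by an induced subgraph maximising $\Phi_b$. Let it have $n\ge\Phi_b(H)$ vertices and adjacency matrix $A$. Put $p=p(H)$, $d=np$ and $q=p^{2-1/b}$. Since $1<2-1/b\le b$,
\begin{equation}\label{eq:sizes}
d\ge nq\ge np^b\ge\lambda^a\ge4\lambda^2 .
\end{equation}
By maximality, every vertex set $X$ satisfies
\begin{equation}\label{eq:max}
2e(X)\le p\,n^{1/b}|X|^{2-1/b}\le d|X| .
\end{equation}
We first show that $p=\Omega(1)$. For this we may assume that $36bq<1$.

The Cauchy--Schwarz inequality for the positive semidefinite matrix $A+\lambda I$ gives
\[
\sum_{v\in X}\deg v\le(2e(X)+\lambda|X|)^{1/2}(dn+\lambda n)^{1/2}\le2d\sqrt{n|X|} .
\]
So the $i$th largest degree is at most $2d\sqrt{n/i}$. Applying \eqref{eq:max} to the neighbourhoods, we get
\[
\operatorname{tr}A^3=\sum_v2e(N(v))\le p\,n^{1/b}(2d)^{2-1/b}\sum_{i=1}^n(n/i)^{1-1/(2b)}\le8b\cdot nd\cdot nq .
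\]
The squares of the eigenvalues sum to $nd$. The negative eigenvalues therefore contribute at least $-\lambda nd$ to $\operatorname{tr}A^3$, and the cubes of the positive ones sum to at most $9b\cdot nd\cdot nq$. Let $T_0=36b\,nq$. The squares of the eigenvalues that are at least $T_0$ sum to at most $nd/4$. The squares of the negative eigenvalues sum to at most $n\lambda^2\le nd/4$. Summing over the remaining eigenvalues $\mu$ gives
\begin{equation}\label{eq:mass}
\frac{n^2p}2\le\sum_{0<\mu<T_0}\mu^2\le\int_0^{T_0}S_T\,dT .
\end{equation}

Let $0<T\le T_0$ and $t=T/(Cn)$, so that $t\le36bq<1$. Let $k\ge1$ be the least integer with $t^{k+1}\le\lambda^2/n$. As $\operatorname{tr}A=0$, the positive eigenvalues sum to at most $n\lambda$. It follows that
\[
S_T\le Cn\lambda^{1/k}.
\]
This is immediate for $k=1$. For $k\ge2$ we have $Cnt^k\ge\lambda^2$, and it follows from Theorem \ref{thm:yip}.

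Put $\theta=1/(a-2)$. The condition on $a$ says that $\theta<(b-1)/(2b-1)$, and in particular $\theta<1/2$. By \eqref{eq:sizes}, $t^{k+1}\le\lambda^2/n\le q\lambda^{-1/\theta}$. Since $36bq/t\ge1$, we obtain
\[
\lambda^{1/k}\le t^{-\theta}(q/t)^{\theta/k}\le t^{-\theta}(36bq/t)^\theta .
\]
Thus $S_T=O(nq^\theta t^{-2\theta})$, and \eqref{eq:mass} gives $p=O(q^{1-\theta})=O(p^{(2-1/b)(1-\theta)})$. The last exponent exceeds one. Hence $p\ge p_0$ for some $p_0=p_0(a,b)>0$.

Now $\lambda\le n^{1/a}$ and $n\ge n_0$, so Theorem \ref{thm:jmtz} applies with any fixed $\eta\le p_0/4$, provided $n_0$ is large. The resulting union of cliques has at least $p_0n^2/4$ edges. One of its cliques, $X$, thus has at least $p_0n/2$ vertices, and $H[X]$ has at most $\eta n^2$ non-edges. Delete from $X$ the at most $2\sqrt\eta\,n$ vertices having more than $\sqrt\eta\,n$ non-neighbours in $X$. For small $\eta$ and large $n_0$, what remains is almost complete and has at least $p_0n/4$ vertices.
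\end{proof}

\subsection{Graphs with Small Surplus}

As in \cite{JMTZ}, we remove large dense sets one at a time and then compare them. Janzer, Tomon and Yip \cite{JTY} showed that eigenvalue bounds for induced subgraphs can be converted into surplus bounds. We make the conversion by semidefinite duality, because we need one representation by vectors for the whole graph.

\begin{theorem}\label{thm:stab}
For every $\varepsilon>0$ there is an $m_0$ such that the following holds. Every graph $G$ with $m\ge m_0$ edges and $\sigma(G)\le m^{0.608}$ can be turned into a disjoint union of cliques by adding or deleting at most $\varepsilon m$ edges.
\end{theorem}

\begin{proof}
We may assume that $G$ has no isolated vertices. Edwards \cite{Edw} proved that a connected graph on $t$ vertices has $\sigma\ge(t-1)/2$, so $n=|V(G)|\le4\sigma(G)$. Let $A$ be the adjacency matrix of $G$. By the theorem of Charikar and Wirth \cite{CW}, the maximum of $-\operatorname{tr}(AZ)$ over positive semidefinite $Z$ with unit diagonal is at most $O(\log n)$ times $\max_{x\in\{-1,1\}^n}(-x^{\mathsf T}Ax)=2\sigma(G)$. By semidefinite duality, there are $y_v\ge0$ with sum $O(\sigma(G)\log n)$ such that $M=A+\operatorname{diag}(y)$ is positive semidefinite. Round each $y_v$ up to a power of two that is at least $2$. Then $M$ remains positive semidefinite, and
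\[
Y=\sum_vy_v\le m^{0.608+o(1)} .
\]
Choose vectors $g_v$ with Gram matrix $M$. Write $g(X)=\sum_{v\in X}g_v$, so that $\|g(X)\|^2\le2e(X)+Y$. At most $\log_2m$ of the classes $V_\lambda=\{v:y_v=\lambda\}$ are non-empty.

Call $U$ \emph{good} if it is almost complete, lies in a class $V_\lambda$ with $\lambda\le m^{0.109}$, and has $|U|\ge\lambda m^{0.22}$. Take a maximal family $\mathcal U$ of disjoint good sets, and let $W$ be the set of uncovered vertices.

\medskip\noindent{\bf Claim A:} Only $o(m)$ edges meet $W$.

\medskip\noindent{\bf Proof of Claim A:} Suppose that some $H=G[W\cap V_\lambda]$ has at least $m/\log^3m$ edges, and write $\lambda=m^x$. Then $m^{1/2-o(1)}\le|V(H)|\le Y/\lambda$. So $x\le0.109$, and for fixed $b>1$,
\[
\Phi_b(H)=\frac{(2|E(H)|)^b}{|V(H)|^{2b-1}}\ge m^{\,b-(2b-1)(0.608-x)-o(1)} .
\]
If $x\le1/15$, take $(a,b)=(6.1,\,1.5)$, for which the exponent is $0.284+2x-o(1)$. If $x>1/15$, take $(a,b)=(4.6,\,2.8)$, for which it is $0.0032+4.6x-o(1)$. In both cases $a>4+1/(b-1)$, and the exponent exceeds both $ax$ and $x+0.22$ by at least $0.003$ for large $m$. The least eigenvalue of $H$ is at least $-\lambda$, as $M$ is positive semidefinite. Lemma \ref{lem:dense} now gives a good set inside $W$, contrary to maximality.

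The triangle inequality therefore gives
\[
\|g(W)\|\le(\log_2m)\,(2m/\log^3m+Y)^{1/2}=o(\sqrt m).
\]
The number of edges meeting $W$ is at most $\ip{g(W)}{g(V(G))}$. This is $o(m)$, since $\|g(V(G))\|=O(\sqrt m)$. \smallQED

\medskip
For $U\in\mathcal U$ and $v\in U$, put $c_U=g(U)/\|g(U)\|$, $f_v=\ip{g_v}{c_U}$ and $z_v=g_v-f_vc_U$.

\medskip\noindent{\bf Claim B:} Let $U\in\mathcal U$ lie in $V_\lambda$. Then $0.98\le f_v\le1.02$ for all $v\in U$, and $\sum_{v\in U}\ip{z_v}h^2\le2\lambda^2\|h\|^2$ for every vector $h$.

\medskip\noindent{\bf Proof of Claim B:} Let $M_U$ be the principal submatrix of $M$ on $U$. Its row sums $\ip{g_v}{g(U)}$ lie between $0.99|U|$ and $1.01|U|$, which gives the bounds on $f_v$.

Let $f=(f_v)_{v\in U}$ and $\Delta=\operatorname{diag}(f)$, and let $Z$ be the Gram matrix of the $z_v$ with $v\in U$. Then $M_U=ff^{\mathsf T}+Z$. Also $Z\mathbf 1=0$, because $\sum_{v\in U}z_v=0$. The off-diagonal entries of $M_U$ are $0$ or $1$, and entrywise products of positive semidefinite matrices are positive semidefinite. Writing $\circ$ for the entrywise product, we thus have
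\[
M_U+(\lambda^2-\lambda)I=M_U\circ M_U\succeq2\Delta Z\Delta .
\]
We must show that the largest eigenvalue $\mu$ of $Z$ is at most $2\lambda^2$. Assume that $\mu>0$, let $\xi$ be a corresponding unit eigenvector, and put $\zeta=\Delta^{-1}\xi$. Then $f^{\mathsf T}\zeta=\mathbf 1^{\mathsf T}\xi=0$. Evaluating the last display at $\zeta$ gives
\[
2\mu\le(\mu+\lambda^2)\|\zeta\|^2\le(\mu+\lambda^2)/0.98^2,
\]
and so $\mu\le2\lambda^2$. \smallQED

\medskip
Let $U\subseteq V_\lambda$ and $U'\subseteq V_{\lambda'}$ belong to $\mathcal U$, possibly with $U=U'$. For $u\in U$ and $v\in U'$, put
\[
E_{uv}=M_{uv}-f_uf_v\ip{c_U}{c_{U'}}=\ip{g_u}{z_v}+\ip{z_u}{f_vc_{U'}} .
\]
We have $\|g_u\|^2=\lambda$ and $f_v^2\le\lambda'$. Claim B and the lower bounds on $|U|$ and $|U'|$ give
\begin{equation}\label{eq:error}
\sum_{u\in U,\,v\in U'}E_{uv}^2\le4\lambda\lambda'\big(\lambda'|U|+\lambda|U'|\big)\le8m^{-0.22}\lambda\lambda'|U||U'| .
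\end{equation}

Write $U\sim U'$ if $\ip{c_U}{c_{U'}}\ge1/2$. We check that this is an equivalence relation. Let $U\sim U'$ be distinct. As $\lambda\lambda'\le m^{0.218}$, some pair in \eqref{eq:error} has $E_{uv}=o(1)$. For that pair $M_{uv}$ cannot be $0$, so it is $1$, and $\ip{c_U}{c_{U'}}\ge(1-o(1))/1.02^2\ge0.95$. Thus $U\sim U'$ implies $\|c_U-c_{U'}\|^2\le0.1$. If $U\sim U'\sim U''$, then $\|c_U-c_{U''}\|^2\le0.4$, and hence $U\sim U''$.

Let $G'$ have a clique on the union of each equivalence class, and no other edges. If $G$ and $G'$ differ on a pair $uv$ outside $W$, then $|E_{uv}|\ge1/3$ by the bounds on $f_u$ and $f_v$. Summing \eqref{eq:error} over all $U$ and $U'$, we see that there are at most $72m^{-0.22}Y^2\le m^{0.996+o(1)}$ such pairs. Together with Claim A, this shows that $G$ and $G'$ differ in $o(m)$ pairs.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:simple}
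There is an absolute constant $c>0$ such that, for every integer $l\ge1$, every simple digraph $D$ with $m$ arcs and $\cir(D)\le l$ satisfies
\[
\mac(D)\ge\frac m4+\frac cl\,m^{0.672}.
\]
\end{theorem}

\begin{proof}
First let $D$ be acyclic, and put $s=s(D)$ and $\rho=\sqrt{ms}\ge r^+(D)$. Since $s\ge\frac12\sqrt m$, we may assume that $m$, and therefore $\rho$, is large. If $m<8\rho$, then $s>m/64$ and we are done. Otherwise Lemma \ref{lem:split} with $K=8$ gives at least $m/(18\rho)$ disjoint sets $B$, each spanning $m_B\ge8\rho$ arcs and satisfying
\begin{equation}\label{eq:balanced}
r^+(D[B])\le2\rho\le m_B/4 .
\end{equation}

Suppose that $UG(D[B])$ can be made a disjoint union of cliques by at most $m_B/10$ edge changes. Orient the new edges along an acyclic ordering of $D$. We obtain a disjoint union of transitive tournaments with at least $0.9m_B$ arcs. A transitive tournament on $t$ vertices has $r^+=\lfloor t^2/4\rfloor\ge\frac12\binom t2$, and adding or deleting one arc changes $r^+$ by at most one. Hence $r^+(D[B])\ge0.45m_B-0.1m_B$, which contradicts \eqref{eq:balanced}.

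By Theorem \ref{thm:stab}, each $B$ therefore has $\sigma(UG(D[B]))>m_B^{0.608}\ge\rho^{0.608}$. Lemma \ref{lem:basic}(b) gives
\[
s\ge\frac m{18}\,\rho^{-0.392}=\frac{m^{0.804}}{18\,s^{0.196}} .
\]
As $0.804/1.196>0.672$, we get $s=\Omega(m^{0.672})$.

The general case reduces to this one as in \cite[Section 5]{AGGYZ}. If $w_s(D)\ge m/2$, then $s(D)\ge m/(2l)$ by Lemma \ref{lem:basic}(d). Otherwise, delete the arcs inside strong components to obtain a simple acyclic digraph $D'$ with at least $m/2$ arcs. From $\mac(D)\ge\mac(D')$ and Lemma \ref{lem:basic}(d),
\[
(l+1)\,s(D)\ge s(D)+w_s(D)\ge s(D')=\Omega(m^{0.672}).\qedhere
\]
\end{proof}

If Theorem \ref{thm:stab} holds with an exponent $\beta$ in place of $0.608$, the same proof gives the exponent $(1+\beta)/(3-\beta)$. A construction of de Caen, discussed in \cite{JTY,Yip}, rules out $\beta>5/8$. So this route cannot go beyond $13/19$, which is less than the $5/7$ of Theorem \ref{thm:upperS}. Two questions remain.

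\begin{openProblem}
Does every simple acyclic digraph with $m$ arcs have a dicut of size $m/4+\Omega(m^{5/7})$?
\end{openProblem}

\begin{openProblem}
Is the factor $(\log m)^{2/5}$ in Theorem \ref{thm:upperM} necessary?
\end{openProblem}

\end{document}
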